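\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}

\numberwithin{equation}{section}

\begin{document}
\title[Surfaces with $p_g=0$ from glued del Pezzo surfaces]{Surfaces with $p_g=0$ and binary tetrahedral fundamental group from glued del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
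We construct smooth surfaces with ample canonical class, $p_g=0$ and $K^2=4$ whose topological fundamental groups are the binary tetrahedral group $\SL_2(\F_3)$, $Q_8\times\Z_3$ and $\Z_3\rtimes\Z_8$. They are unobstructed and depend on $2$ moduli.\\
The surfaces are smoothings of a quartic del Pezzo surface glued to itself along eight lines. The general surface of this kind is not smoothable; we prove a criterion, valid for del Pezzo surfaces of any degree $\le 4$, that finds smoothable ones on an explicit determinantal divisor.\\
For the binary tetrahedral group we show moreover that the moduli space is reducible, and that the general surface of one component is a bidouble cover of a Godeaux surface with six nodes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A minimal surface of general type with $p_g=0$ has $1\le K^2\le 9$. The first invariant that separates the connected components of the moduli space is the fundamental group, and one of the basic questions of the survey \cite{BCP} is which groups occur for each value of $K^2$. The value $K^2=4$ is the last one for which the expected number of moduli, $10-2K^2$, is positive. Finite groups have been obtained in this case as follows:
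\begin{itemize}
\item[---] the Burniat surfaces have $\pi_1=Q_8\times\Z_2^2$ (cf.\ \cite[Table~1]{BCP});
\item[---] quotients of products of curves give $\Z_6$, $\Z_8$, $\Z_2\times\Z_6$, $\Z_{15}$, $\Z_3^3$ and a group of order $32$ (\cite[Thm.~4.16]{BCP}; see also \cite{Fra} for mixed actions);
\item[---] $\mathbb Q$-Gorenstein smoothings of normal rational surfaces give the trivial group and $\Z_2$ (\cite{PPS}, \cite{Park}).
\end{itemize}
All the groups just listed are nilpotent. For larger $K^2$, several finite groups have been found recently by computer searches for singular Godeaux surfaces (\cite{BR}, \cite{Sz}).

Our main result (Theorem \ref{thm:main}) is that the three non-abelian groups of order $24$
\[\SL_2(\F_3),\qquad Q_8\times \Z_3,\qquad \Z_3\rtimes\Z_8\]
are topological fundamental groups of surfaces with $p_g=0$, $K^2=4$ and $K$ ample. We have found none of them in the literature for these invariants, and the first and the last are not nilpotent. For the binary tetrahedral group $\SL_2(\F_3)$ we obtain two distinct irreducible components of the moduli space; the general surface of one of them is a bidouble cover of a Godeaux surface, branched only on six nodes (Theorem \ref{thm:two}). No computer calculation is used. We do not classify the surfaces with these groups, and we do not know whether the two components lie in the same connected component.
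\smallskip

Our starting point is the paper \cite{MLP} of Mendes Lopes and Pardini, where a known family of Godeaux surfaces is degenerated in order to prove that certain non-normal stable surfaces are smoothable. We go in the opposite direction, from non-normal surfaces to unknown smooth ones. We use the analogues in higher degree of the surfaces called ``of type $(dP)$'' there: the normalization is a del Pezzo surface and the double locus is antibicanonical. In degree $1$ Rollenske proved that such surfaces give a component of the moduli space of stable surfaces whose general point is not smoothable (\cite{Ro}). The same happens in our examples, but the component meets a smoothable component transversally along a divisor.
\smallskip

The proof has two ingredients:
\begin{itemize}
\item[(a)] a criterion that reduces the smoothing problem to the vanishing of the determinant of a $K^2\times K^2$ matrix, and shows that the fundamental group does not change in the smoothing (Theorem \ref{thm:criterion});
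\item[(b)] a dictionary between quartic del Pezzo surfaces glued along eight lines and $3$-manifolds obtained by pairing the faces of an octahedron, under which this matrix is a weighted coboundary matrix of the $3$-manifold (Proposition \ref{prop:matrix}).
\end{itemize}

Both have precedents. A rational surface glued to itself with triple points is the special fibre of Mumford's fake projective plane (\cite{Mu}). Soukhanov proposed to construct complex surfaces with $p_g=q=0$ by smoothing normal crossing surfaces with a prescribed dual complex, and did so for the dunce hat (\cite{So1}, \cite{So2}). A Kuranishi space made of a locally trivial branch and a smoothing branch appears in Friedman's work on degenerate $K3$ surfaces (\cite{Fr}). We compute the invariants of glued surfaces as in \cite{FPR}. The three $3$-manifolds are classical (cf.\ \cite{HPP}), and Braun realized their groups as fundamental groups of Calabi--Yau threefolds by means of the $24$-cell (\cite{Br}).
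\bigskip

{\bf Notation and conventions:} The ground field is $\C$, and $\pi_1$ is the topological fundamental group. We write $\Z_n$ for the cyclic group of order $n$ and $Q_8$ for the quaternion group; in $\Z_3\rtimes \Z_8$ a generator of $\Z_8$ acts by inversion. Del Pezzo surfaces are smooth, and a {\em line} on such a surface is a $-1$-curve. A {\em normal crossing surface} is locally analytically isomorphic to an open subset of $\{xyz=0\}\subset\C^3$; its components may cross themselves. For such a surface $X$ we denote by $T_X$ the sheaf of derivations and we set $\cT^1_X=\mathcal Ext^1(\Omega^1_X,\OO_X)$. For the standard properties of Kuranishi spaces see \cite{Pal}; germs are shrunk without further mention.

\section{Glued del Pezzo surfaces and their smoothings}\label{sec:glued}

This section contains the deformation theory. It is carried out in any degree $\le 4$, since the proofs do not depend on the degree.

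\subsection{The construction}\label{ssec:construction}
Let $Y$ be a del Pezzo surface of degree $k\le 4$ and let $D\in|-2K_Y|$ be a reduced nodal curve which is the union of $2k$ lines. Each line $L\subset D$ has $L(D-L)=3$, so it contains three nodes, and $D$ has $3k$ nodes. A {\em gluing} of $(Y,D)$ consists of:
\begin{itemize}
\item a partition of the lines of $D$ into $k$ pairs $\{L,L'\}$;
\item for each pair, an isomorphism $L\cong L'$ that takes nodes to nodes;
\end{itemize}
such that every class of the resulting equivalence relation on the set of nodes has exactly three elements.

Let $\nu\colon Y\to X$ be the quotient map. Near a class of three nodes, three copies of $(\C^2,0)$ are glued cyclically along their coordinate axes, so $X$ is locally $\{xyz=0\}$. Thus $X$ is a normal crossing surface, which we call a {\em glued del Pezzo surface}. Its singular locus $Z$ consists of $k$ rational curves and contains $k$ triple points, at each of which $Z$ is the union of three coordinate axes. We write $\ell$ for the normalization of a component of $Z$, and $P_\ell$ for the sum of the three points of $\ell$ that lie over triple points.

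Since $\nu^*\omega_X=\OO_Y(K_Y+D)=\OO_Y(-K_Y)$, the line bundle $\omega_X$ is ample and $X$ is a Gorenstein stable surface. Its invariants are:
\begin{equation}\label{eq:invariants}
K_X^2=k,\qquad \chi(\OO_X)=\chi(\OO_Y)-\chi(\OO_D)+\chi(\OO_Z)=1+k-k=1.
\end{equation}

Recall that $h^0(T_Y)=h^2(T_Y)=0$, so the Kuranishi space $(U,0)$ of $Y$ is smooth of dimension $n:=h^1(T_Y)=10-2k$. The lines of $D$ deform uniquely with $Y$. The gluing also extends, because an isomorphism between lines is determined by the images of three points. Hence we have a locally trivial deformation $\{X_s\}_{s\in U}$ of $X=X_0$.

\subsection{First order deformations}

\begin{lem}\label{lem:tangent}
One has $H^0(T_X)=H^2(T_X)=0$, and the Kodaira--Spencer map $T_0U\to H^1(T_X)$ is an isomorphism.
\end{lem}
\begin{proof}
At a triple point $T_X$ is generated by $x\partial_x$, $y\partial_y$, $z\partial_z$. It follows that a local section of $T_X$ is the same as a vector field on $Y$, tangent to $D$, whose restrictions to paired lines agree. So we have exact sequences:
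\begin{gather*}
0\to T_X\to \nu_*T_Y(-\log D)\to \textstyle\bigoplus_\ell T_\ell(-P_\ell)\to 0,\\
0\to T_Y(-\log D)\to T_Y\to \textstyle\bigoplus_{L\subset D}N_{L/Y}\to 0.
\end{gather*}
All the summands on the right are isomorphic to $\OO_{\pp^1}(-1)$. Therefore $H^i(T_X)\cong H^i(T_Y)$ for every $i$. For $i=1$ this isomorphism takes a locally trivial deformation of $X$ to the induced deformation of $Y$.
\end{proof}

The sheaf $\cT^1_X$ is a line bundle on $Z$ (cf.\ \cite{Fr}). Near a triple point its sections are the classes of the deformations $xyz=tf$ over $\C[t]/(t^2)$, with $f\in\OO_Z$. At a general point of the $x$-axis this deformation reads $yz=tf/x$. Hence, if $\ell$ comes from the pair $\{L,L'\}$, then
\begin{equation}\label{eq:T1}
\cT^1_X|_\ell\cong N_{L/Y}\otimes N_{L'/Y}\otimes\OO_\ell(P_\ell)\cong\OO_{\pp^1}(1).
\end{equation}
Evaluation at the triple points gives an exact sequence
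\[0\to \textstyle\bigoplus_\ell\OO_{\pp^1}(-2)\to \cT^1_X\to \C^k\to 0.\]
We denote by $\mu\colon \C^k\to \bigoplus_\ell H^1(\OO_{\pp^1}(-2))\cong \C^k$ its connecting homomorphism, so that
\begin{equation}\label{eq:kernel}
H^0(\cT^1_X)=\ker\mu,\qquad H^1(\cT^1_X)=\operatorname{coker}\mu.
\end{equation}
Since the family over $U$ is locally trivial, the same sequence exists for the relative sheaf $\cT^1$ and is compatible with base change. So $\mu$ extends to a $k\times k$ matrix $\mu(s)$ of holomorphic functions on $U$. We call it the {\em smoothing matrix} and we set $h(s)=\det \mu(s)$.

By Lemma \ref{lem:tangent}, the local-to-global spectral sequence gives:
\begin{equation}\label{eq:ext}
\begin{gathered}
0\to T_0U\to \Ext^1(\Omega^1_X,\OO_X)\to H^0(\cT^1_X)\to 0,\\
\Ext^2(\Omega^1_X,\OO_X)\cong H^1(\cT^1_X).
\end{gathered}
\end{equation}
As $X$ has hypersurface singularities, these $\Ext$ groups are the tangent space and an obstruction space for the Kuranishi space $B$ of $X$. The Kuranishi family is universal since $H^0(T_X)=0$, and $U$ embeds in $B$.

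\subsection{The smoothing criterion}

\begin{thm}\label{thm:criterion}
Let $X$ be a glued del Pezzo surface of degree $k\le4$. If $h(0)\neq0$, then $B=U$ and $X$ is not smoothable.

Assume instead that $h(0)=0$, that $dh(0)\ne 0$ and that $\ker\mu(0)$ contains a vector with no zero entry. Then:
\begin{enumerate}
\item $B=U\cup B'$, where $B'$ is smooth of dimension $10-2k$ and meets $U$ transversally along $\{h=0\}$;
\item the fibre $S$ over any point of $B'\setminus U$ is a smooth surface with $K_S$ ample, $K_S^2=k$, $\chi(\OO_S)=1$, $h^1(T_S)=10-2k$ and $h^2(T_S)=0$;
\item the specialization map $\pi_1(S)\to\pi_1(X)$ is an isomorphism.
\end{enumerate}
\end{thm}
\begin{proof}
If $h(0)\ne0$, then $T_0B=T_0U$ by \eqref{eq:kernel} and \eqref{eq:ext}, hence $B=U$. From now on we make the second set of assumptions. Since $dh(0)\neq0$, the matrix $\mu(0)$ has corank $1$. So $T_0B$ has dimension $n+1$, and $B$ is defined in $(\C^{n+1},0)$ by one equation $F$, possibly zero, with no linear term. Choose coordinates $(s,t)=(s_1,\dots,s_n,t)$ such that $U=\{t=0\}$. Then
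\[F=tF_1,\qquad F_1(0)=0.\]
The vector $\partial_t\in T_0B$ maps to a generator $\xi$ of $H^0(\cT^1_X)$.
\medskip

(1) Choose $v\in T_0U$ with $dh(v)\ne0$. We claim that $dF_1(v)\neq0$. Otherwise $(s,t)=(\epsilon v,\eta)$ defines a morphism $\Spec \C[\epsilon,\eta]/(\epsilon^2,\eta^2)\to B$. This is a first order deformation, with parameter $\eta$, of the locally trivial family $X_{\epsilon v}$ over $\C[\epsilon]/(\epsilon^2)$. It gives a section of the relative $\cT^1$ of that family which reduces to $\xi$ modulo $\epsilon$. The values of this section at the triple points form a vector $m$ with $\mu(\epsilon v)m=0$ and $m\not\equiv 0$ modulo $\epsilon$. Multiplying by the adjugate matrix we get $h(\epsilon v)=0$ in $\C[\epsilon]/(\epsilon^2)$, contrary to the choice of $v$.

Hence $B':=\{F_1=0\}$ is smooth and transversal to $U$, and $t$ is part of a system of coordinates on $B'$. By (2), proved below, the fibres over $U\cap B'$ are smoothable. So $U\cap B'\subseteq\{h=0\}$ by the first assertion of the theorem, and the two smooth divisors coincide.
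\medskip

(2) The section $\xi$ does not vanish at the triple points. By \eqref{eq:T1} it has exactly one zero on each component of $Z$, and this zero is simple. The Kuranishi family is locally trivial over $\{t=0\}$, so near a point of $Z$ it has an equation of the form
\[xyz=t\,f(x,y,z,s,t)\qquad\text{or}\qquad xy=t\,f(x,y,z,s,t),\]
where $f$ restricts to $\xi$ on $Z$. If $\xi$ does not vanish at the point, we absorb $f$ into $x$. If it does, we take $f$ as the new coordinate $z$. So the local models are
\begin{equation}\label{eq:models}
xyz=t,\qquad xy=t,\qquad xy=tz,
\end{equation}
and the last one occurs exactly once on each component of $Z$. Therefore the fibres $S$ with $t\ne0$ are smooth. Ampleness is an open condition and the invariants \eqref{eq:invariants} are constant in the family.

By openness of versality, the Kodaira--Spencer map is surjective at the points of $B'\setminus U$, so $h^1(T_S)\le n$. Since $h^0(T_S)=0$, Riemann--Roch gives $h^1(T_S)-h^2(T_S)=10-2k=n$. Hence $h^1(T_S)=n$ and $h^2(T_S)=0$.
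\medskip

(3) Restrict the family to a disc in $B'$ with coordinate $t$. By \eqref{eq:models} the total space is smooth except for $k$ ordinary double points $xy=tz$. Resolve each of them by blowing up locally the plane $x=t=0$. In the chart $t=xy'$, $y=y'z$ the central fibre is $xy'=0$ and the exceptional curve is $x=z=0$. So we get a complex manifold whose central fibre $X'$ is a reduced normal crossing divisor. Each component of the double curve of $X'$ meets an exceptional curve $E\cong\pp^1$, which lies on one sheet and crosses the double curve transversally at a single point. The map $X'\to X$ contracts these disjoint spheres, so $\pi_1(X')=\pi_1(X)$.

Consider Clemens' collapsing map $c\colon S\to X'$ (\cite{Cl}). It can be obtained from the real oriented blow up of the total space along $X'$, so it does not matter that $X'$ crosses itself. Over the locus where $X'$ has $j$ branches, $c$ is a locally trivial bundle with fibre $(S^1)^{j-1}$: in the model $z_1\cdots z_j=t$, the fibre is the torus of the arguments of the $z_i$ with fixed sum. The preimage of a small neighbourhood of a point retracts onto the fibre over that point. By van Kampen's theorem, $c_*\colon\pi_1(S)\to\pi_1(X')$ is surjective and its kernel is normally generated by the fundamental groups of the fibres.

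The group of the torus over a triple point is generated by the circles over the adjacent branches of the double curve. The circles over one component of the double curve are freely homotopic to one another, and one of them bounds the disc $c\inv(E)$. So the kernel of $c_*$ is trivial.
\end{proof}

\section{Quartic del Pezzo surfaces and the octahedron}\label{sec:octahedron}

We now take $k=4$, and compute the fundamental group and the smoothing matrix of the glued surfaces that come from $3$-manifolds.

\subsection{Eight lines on a quartic del Pezzo surface}
Let $O$ be the octahedron. We index its vertices by the pairs $(i,e)$ with $i\in\{1,2,3\}$ and $e\in\{0,1\}$, so that $(i,0)$ and $(i,1)$ are the ends of the $i$-th axis. The faces are indexed by $\varepsilon=\varepsilon_1\varepsilon_2\varepsilon_3\in\{0,1\}^3$, the face $\varepsilon$ having the vertices $(i,\varepsilon_i)$. An edge has {\em type} $i$ if it does not meet the $i$-th axis.

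Consider $\pp^5$ with one coordinate $x_{i,e}$ for each vertex of $O$. Let $\mathcal U\subset\pp^2$ be the set of the points $A=[A_1,A_2,A_3]$ such that $A_1A_2A_3\neq 0$ and
\[\delta(A):=A_1^2+A_2^2+A_3^2-2A_1A_2-2A_2A_3-2A_3A_1\neq0.\]
For $A\in\mathcal U$ we define $Y_A\subset\pp^5$ by
\begin{equation}\label{eq:Y}
\sum_{i,e}x_{i,e}=0,\qquad \frac{x_{1,0}x_{1,1}}{A_1}=\frac{x_{2,0}x_{2,1}}{A_2}=\frac{x_{3,0}x_{3,1}}{A_3}.
\end{equation}
We denote by $w$ the common value of the three fractions and we set $D_A=\{w=0\}\subset Y_A$. For each face $\varepsilon$, with vertices $p,q,r$, let $L_\varepsilon$ be the line on which $x_p+x_q+x_r=0$ and the other three coordinates vanish.

\begin{lem}\label{lem:quartic}
For $A\in \mathcal U$:
\begin{enumerate}
\item $Y_A$ is a del Pezzo surface of degree $4$, and $D_A=\sum_\varepsilon L_\varepsilon$ is a nodal curve of $|-2K_{Y_A}|$ whose nodes correspond to the edges of $O$;
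\item the germ $(\mathcal U,A)$ is the Kuranishi space of $Y_A$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The support of $D_A$ is the union of the $L_\varepsilon$. At a point of $L_{000}$ at least two coordinates are nonzero, say $x_{1,0}$ and $x_{2,0}$. After setting $x_{1,0}=1$, the equations \eqref{eq:Y} can be solved locally for $x_{1,1}$, $x_{2,1}$ and $x_{2,0}$. So $Y_A$ is smooth at the point, with local coordinates $x_{3,0}$, $x_{3,1}$, and $D_A$ has equation $x_{3,0}x_{3,1}=0$. The other lines are treated in the same way. The node corresponding to an edge $pq$ is the point where $x_p=-x_q$ and the other coordinates vanish.

Setting $w=1$ and $u_i=x_{i,0}$, we see that $Y_A\setminus D_A$ is the quotient by $\pm1$ of the surface
\begin{equation}\label{eq:torus}
\textstyle\sum_i\,(u_i+A_i/u_i)=0
\end{equation}
in $(\C^*)^3$. A singular point satisfies $u_i^2=A_i$ and $u_1+u_2+u_3=0$, which forces $\delta(A)=0$. So $Y_A$ is a smooth intersection of two quadrics in $\pp^4$, and $D_A$ is cut by a third quadric.
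\medskip

(2) The quadrics of $\pp^4$ containing $Y_A$ are $\sum\lambda_ix_{i,0}x_{i,1}/A_i$, with $\sum\lambda_i=0$. The discriminant of this pencil is a nonzero multiple of
\[\lambda_1\lambda_2\lambda_3(A_1\lambda_2\lambda_3+A_2\lambda_3\lambda_1+A_3\lambda_1\lambda_2).\]
Three of its five roots are fixed, and the $A_i$ are the coefficients, in a basis, of the quadratic form that defines the other two. So a nonzero tangent vector to $\mathcal U$ moves the moduli of the five roots to first order. The Kodaira--Spencer map is therefore injective, and it is bijective because $h^1(T_{Y_A})=2$.
\end{proof}

\subsection{Gluings from face pairings}\label{ssec:pairings}
Orient each edge of $O$ and label it by one of the letters $a,b,c,d$, using each letter three times. We read the boundary of the face $\varepsilon$ along the path
\[(2,\varepsilon_2)\to(3,\varepsilon_3)\to(1,\varepsilon_1)\to(2,\varepsilon_2).\]
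This gives a word $W_\varepsilon$ of length $3$ in $a^{\pm1},\dots,d^{\pm1}$, whose $i$-th entry comes from the side of type $i$. Conversely, eight words $W_\varepsilon$ define an orientation and a labelling of the edges as soon as the $i$-th entry of $W_\varepsilon$ does not depend on $\varepsilon_i$.

Assume that the faces are divided into four pairs, and that the two words of each pair agree up to cyclic permutation and inversion. We identify the faces of each pair by an affine map that respects labels and orientations, and we let $M$ be the quotient of $O$. We call this a {\em good face pairing} if no edge is matched with itself and $M$ has only one vertex.

For a good face pairing the three edges with a given label form a single cycle under the identifications. The map between two paired faces gives a bijection of their vertices, hence of the coordinates of the corresponding lines, hence an isomorphism between the two lines. These isomorphisms are a gluing of $(Y_A,D_A)$ in the sense of \S\ref{ssec:construction}. We denote by $X_A$ the glued surface; its triple points correspond to the letters $a,b,c,d$.

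\begin{lem}\label{lem:pi1}
For a good face pairing, $M$ is a closed $3$-manifold and
\[\pi_1(X_A)\cong\pi_1(M)=\langle a,b,c,d\mid W_\varepsilon=1\text{ for all }\varepsilon\rangle.\]
\end{lem}
\begin{proof}
The cell complex $M$ has $1,4,4,1$ cells of dimension $0,1,2,3$, which gives the presentation. It is a manifold away from its vertex, whose link $N$ is a connected closed surface. From $0=e(M)=1-e(N)/2$ it follows that $N$ is a sphere.

Let $\Gamma\subset\partial O$ be the graph that joins the centre of each face to the midpoints of its sides, and let $\bar\Gamma$ be its image in $M$. The complement of the vertex in $M$ retracts onto the image of the cone over $\Gamma$ from the centre of $O$. So $\pi_1(M)$ is the quotient of $\pi_1(\bar\Gamma)$ by the normal closure of the image of $\pi_1(\Gamma)$.

On the other hand, $X_A$ is obtained by attaching the simply connected space $Y_A$ to $Z$ along the connected subcomplex $D_A$. So $\pi_1(X_A)$ is the quotient of $\pi_1(Z)$ by the normal closure of the image of $\pi_1(D_A)$. Now $\Gamma$ and $\bar\Gamma$ are the incidence graphs of the normalized components and the singular points of $D_A$ and $Z$. Since these components are simply connected, $\pi_1(D_A)\to\pi_1(Z)$ is identified with $\pi_1(\Gamma)\to\pi_1(\bar\Gamma)$.
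\end{proof}

\begin{prop}\label{prop:matrix}
Fix a good face pairing and choose one face in each pair. Write its word as $g_1^{e_1}g_2^{e_2}g_3^{e_3}$, with $g_i\in\{a,b,c,d\}$ and $e_i=\pm1$, and let $i'$ be the type of the edge with which its side of type $i$ is identified.

Then, for suitable generators of $\cT^1$ at the triple points and up to a unit, the row of the smoothing matrix of $X_A$ that corresponds to this pair is the linear form
\begin{equation}\label{eq:row}
(m_a,m_b,m_c,m_d)\longmapsto\sum_{i=1}^3e_i\,\frac{A_1A_2A_3}{A_iA_{i'}}\,m_{g_i}.
\end{equation}
\end{prop}
\begin{proof}
We first choose coordinates at the triple points. Let $p\to q$ be an edge of type $i$, with the orientation fixed above, and let $r,r^*$ be the ends of the $i$-th axis. By the proof of Lemma \ref{lem:quartic}, $x_r/x_p$ and $x_{r^*}/x_p$ are local coordinates on $Y_A$ at the corresponding node, and
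\begin{equation}\label{eq:node}
(x_r/x_p)(x_{r^*}/x_p)=A_i\,w/x_p^2.
\end{equation}
The gluing respects the orientations of the edges, so on paired lines these coordinates agree. Hence they define coordinates $x,y,z$ at the triple point, unique up to order, in which $X_A=\{xyz=0\}$. The value at the triple point of the section $xyz=tf$ of $\cT^1$ is taken to be $f(0)$.

Next let $\ell$ come from the lines $L$, $L'$, with common coordinates $x_p,x_q,x_r$ of sum zero. Write $w$ and $w'$ for the quadratic form $w$ on the two sheets along $\ell$. On each sheet it vanishes simply along $\ell$, and its normal derivative has simple zeros at $P_\ell=\{x_px_qx_r=0\}$. So by \eqref{eq:T1} the sections of $\cT^1|_\ell$ are the first order deformations given at a general point of $\ell$ by
\[ww'=t\,x_px_qx_r\,\lambda(x_p,x_q,x_r),\]
where $\lambda$ is a linear form on $\ell$.

Let $p\to q$ be a side of type $i$ with label $g$. Set $x_p=1$ and let $\ell$ be the $x$-axis at the triple point $g$, so that $x=x_r$. By \eqref{eq:node} we have $xy=A_iw$ on one sheet and $xz=A_{i'}w'$ on the other. The deformation becomes $xyz=tA_iA_{i'}x_q\lambda$. Its value at the triple point is therefore
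\[m_g=-A_iA_{i'}\,\lambda(1,-1,0).\]
In other words, the value of $\lambda$ on the vector ``tail minus head'' of the side is $-m_g/(A_iA_{i'})$. These three vectors, multiplied by the signs $e_i$, add up to zero, and this is the only linear relation among them. So the values $m_{g_i}$ extend to a section of $\cT^1|_\ell$ if and only if $\sum_i e_im_{g_i}/(A_iA_{i'})=0$.

The computation holds over the ring of functions on $\mathcal U$, so it determines the component of the connecting homomorphism up to a unit. Multiplying by $A_1A_2A_3$ gives \eqref{eq:row}.
\end{proof}

\begin{remark}\label{rem:coboundary}
For $A=[1,1,1]$ the matrix \eqref{eq:row} is the cellular coboundary $C^1(M)\to C^2(M)$. So if $H_1(M,\Z)$ is finite, the determinant at this point is $\pm|H_1(M,\Z)|$, and the general $X_A$ is not smoothable.
\end{remark}

\section{Surfaces with fundamental group of order $24$}\label{sec:main}

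We apply the previous sections to three face pairings.

\begin{ex}\label{ex:three}
Each of the three blocks of Table \ref{table:words} lists eight words $W_\varepsilon$, with paired faces on the same line.

\begin{table}[ht]
\caption{The face pairings (T), (Q) and (D)}\label{table:words}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|cl|cl|}
\hline
 & $\varepsilon$ & $W_\varepsilon$ & $\varepsilon$ & $W_\varepsilon$\\
\hline
(T) & $000$ & $a\,c\,b$ & $111$ & $c\,b\,a$\\
    & $010$ & $b\,c\,d$ & $101$ & $d\,b\,c$\\
    & $001$ & $d\,a\,b$ & $110$ & $b\,d\,a$\\
    & $100$ & $a\,d\,c$ & $011$ & $c\,a\,d$\\
\hline
(Q) & $000$ & $a\,b\,c$ & $111$ & $c\,a\,b$\\
    & $100$ & $a\,d\,a$ & $101$ & $d\,a\,a$\\
    & $010$ & $b\,b\,d$ & $110$ & $b\,d\,b$\\
    & $001$ & $d\,c\,c$ & $011$ & $c\,c\,d$\\
\hline
(D) & $000$ & $b\,a\,a$ & $010$ & $a\,a\,b$\\
    & $001$ & $d\,c\,a$ & $110$ & $a\,d\,c$\\
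    & $011$ & $d\inv c\,b$ & $101$ & $d\,b\inv c\inv$\\
    & $100$ & $b\,d\,c\inv$ & $111$ & $d\inv b\inv c$\\
\hline
\end{tabular}
\end{table}

In each block the $i$-th entry of $W_\varepsilon$ does not depend on $\varepsilon_i$, each letter labels three edges, and paired words can be matched in exactly one way. Sides of the same type are matched only in the last two lines of (D), where the two faces have no common edge. So no edge is matched with itself. Finally, identifying the end of each entry of a cyclic word with the beginning of the next one identifies all the endpoints of $a,b,c,d$. Hence the three face pairings are good.
\end{ex}

\begin{thm}\label{thm:main}
Let $G$ be one of the groups $\SL_2(\F_3)$, $Q_8\times\Z_3$, $\Z_3\rtimes\Z_8$.

Then there exists a smooth projective surface $S$ with $K_S$ ample and
\[p_g(S)=q(S)=0,\qquad K_S^2=4,\qquad \pi_1(S)\cong G,\]
such that $h^1(T_S)=2$ and $h^2(T_S)=0$. It is a smoothing of a surface $X_A$ given by the face pairing {\rm (T)}, {\rm (Q)}, {\rm (D)} respectively.
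\end{thm}

The proof consists in verifying the assumptions of Theorem \ref{thm:criterion}, so it also gives:

\begin{cor}\label{cor:moduli}
For each of the three groups, the moduli space of surfaces of general type with $p_g=0$, $K^2=4$ and $\pi_1\cong G$ has an irreducible component of dimension $2$. Its closure in the moduli space of stable surfaces meets along a curve a second $2$-dimensional component, whose general point is a non-smoothable surface $X_A$.
\end{cor}

We begin by identifying the groups.

\begin{lem}\label{lem:groups}
The group $\pi_1(X_A)$ is $\SL_2(\F_3)$ in case {\rm (T)}, $Q_8\times\Z_3$ in case {\rm (Q)} and $\Z_3\rtimes\Z_8$ in case {\rm (D)}.
\end{lem}
\begin{proof}
We use the presentation of Lemma \ref{lem:pi1}.

(T) The first and the third relation give $c=a\inv b\inv$ and $d=b\inv a\inv$. The other two become $b=ab^2a$ and $a=ba^2b$. With $f=b\inv$ they read $afa=f^2$ and $faf=a^2$, that is,
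\[a^3=f^3=(fa)^2.\]
This is the standard presentation of the binary tetrahedral group.
\smallskip

(Q) We have $c=(ab)\inv$ and $d=a^{-2}$, and the remaining relations are $a^2=b^2=(ab)^{-2}$. This common element $z$ is central, and the quotient by $\langle z\rangle$ is $\Z_2^2$. So $[a,b]$ is central and $[a,b]^2=[a^2,b]=1$. From $z\inv=(ab)^2=z^2[a,b]$ we get $z^6=1$, hence the group has order at most $24$. It maps onto $Q_8\times\Z_3$ by $a\mapsto(\mathbf i,1)$, $b\mapsto(\mathbf j,1)$, where $\Z_3$ is written additively.
\smallskip

(D) The second and the third relation give $a=(dc)\inv$ and $d=cb$. The fourth becomes $cbc\inv=b\inv$, so $c^2$ is central and $dc=b\inv c^2$. The first relation, $b=(dc)^2$, then reads $b^3=c^4$. Thus $b^3$ is both fixed and inverted by $c$, and $b^6=c^8=1$. The element $f=b^2$ satisfies $f^3=1$, $cfc\inv=f\inv$ and $b=f\inv c^4$, so the group is a quotient of $\Z_3\rtimes\Z_8$. Conversely, in $\Z_3\rtimes\Z_8=\langle f\rangle\rtimes\langle c\rangle$ the element $b=f\inv c^4$ satisfies $cbc\inv=b\inv$ and $b^3=c^4$.
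\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We write down the smoothing matrices by Proposition \ref{prop:matrix}, using the left face of each line of Table \ref{table:words}. The columns are indexed by $a,b,c,d$. If $i\neq i'$, the coefficient $A_1A_2A_3/(A_iA_{i'})$ is simply the third of the $A_j$. We get:
\[
\mu_T=\begin{pmatrix}A_2&A_1&A_3&0\\0&A_3&A_1&A_2\\A_1&A_2&0&A_3\\A_3&0&A_2&A_1\end{pmatrix},
\]
\[
\mu_Q=\begin{pmatrix}A_3&A_1&A_2&0\\A_1+A_2&0&0&A_3\\0&A_2+A_3&0&A_1\\0&0&A_1+A_3&A_2\end{pmatrix},
\]
\[
\mu_D=\begin{pmatrix}A_1+A_3&A_2&0&0\\A_2&0&A_1&A_3\\0&A_1&A_1&-A_2A_3/A_1\\0&A_3&-A_1A_2/A_3&A_3\end{pmatrix}.
\]
Up to the order of the rows, $\mu_T$ is a group matrix of $\Z_2^2$, so its determinant is a product over the four characters. The other two determinants are obtained by expansion. Up to sign they are:
\begin{align*}
h_T&=(A_1+A_2+A_3)(A_1-A_2-A_3)(A_2-A_3-A_1)(A_3-A_1-A_2),\\
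h_Q&=(A_1+A_2+A_3)(A_1^3+A_2^3+A_3^3+A_1A_2A_3),\\
h_D&=A_1A_3(A_1+A_3-A_2)^2+A_2\bigl((A_1+A_3)^3-A_2^3\bigr).
\end{align*}
Table \ref{table:kernels} lists some lines of $\pp^2$, and for each a vector that the smoothing matrix kills along that line.

\begin{table}[ht]
\caption{Smoothable surfaces $X_A$}\label{table:kernels}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
\hline
case & line & kernel\\
\hline
(T1) & $A_1+A_2+A_3=0$ & $(1,1,1,1)$\\
(T2) & $A_1=A_2+A_3$ & $(1,-1,1,-1)$\\
(Q) & $A_1+A_2+A_3=0$ & $(1,1,1,1)$\\
(D) & $A_2=A_1+A_3$ & $(-1,1,A_3/A_1,A_1/A_3)$\\
\hline
\end{tabular}
\end{table}

These lines meet $\mathcal U$, since the complement of $\mathcal U$ consists of the coordinate lines and a smooth conic. Each of them is a simple component of the zero locus of the determinant. This is clear for $h_T$; the complementary factor restricts on the line to $4A_1A_2A_3$ for $h_Q$ and to $3A_2^3$ for $h_D$. No entry of the kernel vectors vanishes on $\mathcal U$.

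By Lemma \ref{lem:quartic}, (2), Theorem \ref{thm:criterion} applies to $X_A$ for a general point $A$ of each line. It gives a smooth surface $S$ with $K_S$ ample, $K_S^2=4$, $\chi(\OO_S)=1$, $h^1(T_S)=2$, $h^2(T_S)=0$ and $\pi_1(S)\cong\pi_1(X_A)$. By Lemma \ref{lem:groups} this group is $G$. It is finite, so $q(S)=0$, and then $p_g(S)=0$.
\end{proof}

\begin{remark}
At $A=[1,1,1]$ the three determinants have absolute values $3$, $12$ and $8$. These are the orders of the abelianizations $\Z_3$, $\Z_2\times\Z_6$ and $\Z_8$ of the three groups, as Remark \ref{rem:coboundary} requires.
\end{remark}

\section{The binary tetrahedral case and Godeaux surfaces with six nodes}\label{sec:tetrahedral}

Table \ref{table:kernels} gives two ways of smoothing the surfaces of type (T). Let $\mathcal M_1$ and $\mathcal M_2$ be the irreducible components of the moduli space that contain the smoothings of $X_A$, for $A$ a general point of the line (T1) and (T2) respectively. We tell them apart by their automorphisms.

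\begin{thm}\label{thm:two}
In the above notation:
\begin{enumerate}
\item the general surface of $\mathcal M_1$ is a bidouble cover of the canonical model of a Godeaux surface with torsion $\Z_3$ and six nodes, branched only on the nodes;
\item the general surface of $\mathcal M_2$ has automorphism group $\Z_2$.
\end{enumerate}
In particular, the moduli space of surfaces of general type with $p_g=0$, $K^2=4$ and $\pi_1\cong\SL_2(\F_3)$ is reducible.
\end{thm}

Six is the largest number of disjoint $-2$-curves on a Godeaux surface (\cite{CS}).

An element $\eta\in\Z_2^3$ acts on $O$, and on $Y_A$, by exchanging the ends of the axes $i$ with $\eta_i=1$. It maps the face $\varepsilon$ to the face $\varepsilon+\eta$. Set $V=\{000,011,101,110\}$. By Table \ref{table:words}, in case (T) the three non-trivial elements of $V$ preserve the orientations of the edges and permute the labels as
\begin{equation}\label{eq:V}
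(ac)(bd),\qquad (ad)(bc),\qquad (ab)(cd).
\end{equation}
So $V$ acts on $X_A$ for every $A\in\mathcal U$. It preserves the systems of coordinates at the triple points chosen in the proof of Proposition \ref{prop:matrix}. Hence it acts on $H^0(\cT^1_{X_A})\subset\C^4$ by the permutations \eqref{eq:V}.

\begin{lem}\label{lem:aut}
In case {\rm (T)}:
\begin{enumerate}
\item each involution of $V$ has exactly four fixed points on $X_A$, all of them smooth, and the twelve points so obtained are distinct;
\item if $A\in\pp^2$ is not fixed by any non-trivial permutation of the coordinates, then $\Aut(X_A)=V$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The group $V$ permutes freely both the four triple points and the four components of $Z$, so it acts freely on $Z$. Consider for instance $\eta=011$. At a point of $Y_A\setminus D_A$ the coordinate $x_{1,0}$ is nonzero and $\eta$-invariant. So in \eqref{eq:torus} the fixed points are given by
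\[u_2^2=A_2,\qquad u_3^2=A_3,\qquad u_1+A_1/u_1=-2(u_2+u_3).\]
As $\delta(A)\ne0$, there are eight solutions and none has $u_1^2=A_1$. They give four points of $Y_A$, which are not fixed by the other involutions.
\medskip

(2) An automorphism of $X_A$ lifts to an automorphism $\sigma$ of $(Y_A,D_A)$, which is linear because $Y_A\subset\pp^4$ is anticanonical. It acts on the dual graph of $D_A$, so it defines a symmetry of $O$. The corresponding permutation of the coordinates agrees with $\sigma$ on the nodes, hence on all the lines. Since $D_A$ is connected and spans $\pp^4$, it is equal to $\sigma$.

The induced permutation of the axes fixes $A$, so it is trivial and $\sigma\in\Z_2^3$. It remains to exclude $111$. This element takes the first side of the face $000$, labelled $a$, to an edge labelled $c$. It takes the second side of the face $001$, also labelled $a$, to an edge labelled $d$. So it does not descend to $X_A$.
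\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $B=U\cup B'$ be the Kuranishi space of $X_A$. The Kuranishi family is universal, so $V$ acts on it. The action on $U$ is trivial, since $V$ acts on all the surfaces of the locally trivial family. By \eqref{eq:ext} the representation $T_0B/T_0U$ is $H^0(\cT^1_{X_A})$.
\medskip

(1) The vector $(1,1,1,1)$ is $V$-invariant. So the finite group $V$ acts trivially on $T_0B$, hence on $B$, and it acts faithfully on every fibre $S$ over $B'\setminus U$. By Lemma \ref{lem:aut}, (1), the fixed points on $X_A$ are isolated and lie in the smooth locus of the family. Therefore each involution of $V$ has four isolated fixed points on $S$, and these twelve points form six orbits.

The quotient $S/V$ has six nodes and $S\to S/V$ is \'etale elsewhere. So $K_{S/V}$ is ample, $K_{S/V}^2=1$ and $p_g=q=0$; in other words, $S/V$ is the canonical model of a Godeaux surface. The letters $a,b,c,d$ have the same class in $H_1(S,\Z)\cong H_1(X_A,\Z)\cong\Z_3$, so $V$ acts trivially on this group. As $|V|$ is prime to $3$, we get $H_1(S/V,\Z_3)\cong\Z_3$. The torsion group of a Godeaux surface has order at most $5$ (\cite{Mi}), so it is $\Z_3$. These properties hold on an analytic open subset of $\mathcal M_1$ and are constructible, hence they hold for the general surface of $\mathcal M_1$.
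\medskip

(2) By Lemma \ref{lem:aut}, (2), we have $\Aut(X_A)=V$. The vector $(1,-1,1,-1)$ is fixed by $(ac)(bd)$, which therefore acts trivially on $B$. The other two involutions act as $-1$ on $T_0B/T_0U$. Since $B'$ is transversal to $U$, they act non-trivially on $B'$. So the general point of $B'$ has stabilizer $\Z_2$.

The moduli stack of stable surfaces is a separated Deligne--Mumford stack (\cite{Ko}), so near $X_A$ it is analytically isomorphic to $[B/\Aut(X_A)]$. Hence the automorphism group of the fibre over a point of $B$ is the stabilizer of that point. The order of the automorphism group is constant on a dense Zariski open subset of $\mathcal M_2$, and we have shown that it equals $2$ on a nonempty analytic open subset. This proves (2), and by (1) it follows that $\mathcal M_1\ne\mathcal M_2$.
\end{proof}

\end{document}
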